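\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\bibpunct{[}{]}{;}{n}{,}{,}

\newtheorem{te}{Theorem}[section]
\newtheorem{defin}[te]{Definition}
\newtheorem{os}[te]{Remark}
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Df}{{}^{f}\mathfrak{D}_t}
\newcommand{\Ban}{\mathfrak{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Time-changed $C_0$-semigroups: a direct proof]{Hitting-times of
subordinators and a direct proof of the governing equation of time-changed
$C_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subordinator, hitting-time, convolution-type derivative,
time-changed semigroup}
\subjclass[2020]{60G51, 47D06, 26A33}

\begin{abstract}
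A theorem of Toaldo states that a contraction semigroup, time-changed by the
hitting-time of a subordinator, solves a Cauchy problem with a
convolution-type time-derivative. This paper gives a short proof. The
ordinary derivative of the solution is written down explicitly, and the
equation then follows from one scalar identity and Fubini's theorem. No
resolvent and no vector-valued Laplace transform is used. Drift and killing
are allowed, and the equation is obtained in its original form, with the
derivative inside an absolutely convergent integral, at every positive time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Running a semigroup on a random clock is a classical way to solve non-local
evolution equations. \citet{baem} showed that the inverse of a stable
subordinator turns the solution of an abstract Cauchy problem into the
solution of its time-fractional analogue. More general clocks and memory
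kernels were studied by \citet{meertri} and \citet{kochu}. The version for an
arbitrary Banach space, with drift and killing, is due to \citet{toaldo}, and
it is the subject of this paper.

Let $\sigma(s)$, $s\geq 0$, be a possibly killed subordinator whose Laplace
exponent is the Bernstein function
\begin{equation}
f(\lambda)=a+b\lambda+\int_0^\infty\bigl(1-e^{-\lambda y}\bigr)\,\bar\nu(dy),
\label{bern}
\end{equation}
where $a,b\geq0$ and $\int_0^\infty(1\wedge y)\,\bar\nu(dy)<\infty$. Put
$\nu(y)=a+\bar\nu(y,\infty)$. The hypothesis of \cite{toaldo} is
\begin{equation}
\bar\nu(0,\infty)=\infty \quad\text{and}\quad
\nu \text{ is absolutely continuous on }(0,\infty),
\tag{H}\label{H}
\end{equation}
that is, $\bar\nu$ is infinite and has a density. Let
$L(t)=\inf\{s\geq0:\sigma(s)>t\}$ be the hitting-time, and let $T_s$ be a
contraction $C_0$-semigroup with generator $A$. Theorem 5.1 of \cite{toaldo}
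asserts that the operators $\TT_tu=\mathbb{E}\,T_{L(t)}u$ are uniformly
bounded and strongly continuous, and that for $u\in\Dom(A)$ the function
$q(t)=\TT_tu$ satisfies
\begin{equation}
b\,q'(t)+\int_0^t q'(t-y)\,\nu(y)\,dy=Aq(t),\quad t>0,\qquad q(0)=u.
\label{inside}
\end{equation}

The argument of \cite{toaldo} compares the Laplace transforms of the two
sides by means of the resolvent of $A$. \citet[Remark 2.4(ii)]{chen} observed
that \eqref{inside} requires regularity of $q$, and that the absolute
convergence of the integral has to be justified. For $a=0$ and any infinite
$\bar\nu$ he proved existence and uniqueness for the equation
\begin{equation}
\frac{d}{dt}\left[b\,\bigl(q(t)-u\bigr)
+\int_0^t\bigl(q(t-y)-u\bigr)\nu(y)\,dy\right]=Aq(t),
\label{outside}
\end{equation}
which does not involve $q'$. His proof separates the drift from the
subordinator and proceeds by Stieltjes integrations by parts. Killing was
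added by \citet{zhao}. Recently \citet[Theorem 4.3 and Remark 4.4]{biocic}
reported that the original proof contains a mistake, and repaired the
transform method in the formulation \eqref{outside}. To pass from
\eqref{outside} to \eqref{inside} one must still show that $q$ has an
integrable derivative, and that step alone gives \eqref{inside} only for
almost every $t$.

We start from the derivative instead, and then neither the resolvent nor
\eqref{outside} is needed. If $p_s$ is a suitable density of $\sigma(s)$, then
\begin{equation}
q'(t)=\int_0^\infty p_s(t)\,T_sAu\,ds,\qquad
Aq(t)=\int_0^\infty (b\,p_s+\nu*p_s)(t)\,T_sAu\,ds .
\label{two}
\end{equation}
The first formula comes from the fundamental theorem of calculus. The second
holds because $s\mapsto(b\,p_s+\nu*p_s)(t)$ is the density of $L(t)$. Together
they give \eqref{inside} by Fubini's theorem, and the integral converges
absolutely because a probability density has mass one.

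The ingredients have precedents, although we prove them here. The density of
$L(t)$ is given in \cite[Theorem 3.1]{meertri} for $a=b=0$ and in
\cite[Proposition 3.2]{toaldo} in general. The work closest to our argument
is that of \citet{ckkw}, who treat $a=b=0$ with bounded densities. They use
the operator $\int_0^\infty p_s(t)T_s\,ds$ to solve the inhomogeneous version
of \eqref{outside}, taking the homogeneous case from \cite{chen}, and their
Proposition 2.3 contains a time-integrated form of our Fubini step. The first
equality in \eqref{primitive} below also occurs, as an integration by parts,
in \cite{chen} and \cite{ckkw}. Our contribution is to use this operator,
applied to $Au$, as the derivative of the homogeneous solution, and to arrange
that the Fubini step is valid at every $t$. That step is then the whole proof
of the equation.

\subsection*{List of symbols}
The following notation is fixed from now on.
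\begin{enumerate}
\item[$\bullet$] $\sigma$ has right-continuous non-decreasing paths in
$[0,\infty]$, with $\sigma(0)=0$.
\item[$\bullet$] $\mu_s$ is the law of $\sigma(s)$ restricted to $[0,\infty)$.
Its Laplace transform is $e^{-sf(\lambda)}$, $\lambda>0$, and
$\mu_r*\mu_s=\mu_{r+s}$.
\item[$\bullet$] $l_t$ is the law of $L(t)$.
\item[$\bullet$] $(\varphi*\psi)(t)=\int_0^t\varphi(t-y)\psi(y)\,dy$ for
functions on $(0,\infty)$, and $0\cdot\infty=0$.
\item[$\bullet$] $(\Ban,\|\cdot\|)$ is a Banach space. Integrals with values
in $\Ban$ are Bochner integrals.
\end{enumerate}

\section{Convolution-type derivatives}

The operator in \eqref{inside} was defined in \cite[Definition 2.4]{toaldo} on
absolutely continuous functions. We call $q:[0,\infty)\to\Ban$
\emph{absolutely continuous} if $q(t)=q(0)+\int_0^tg(y)\,dy$ for some $g$
which is integrable on bounded intervals. Then $q'=g$ almost everywhere, by
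Lebesgue's differentiation theorem.

\begin{defin}
\label{def}
For an absolutely continuous $q$ and $t>0$ put
\begin{equation}
\Df q(t)=b\,q'(t)+\int_0^tq'(t-y)\,\nu(y)\,dy,
\label{operator}
\end{equation}
the first term being absent if $b=0$. We say that $\Df q(t)$ exists if the
integral converges absolutely and, in case $b>0$, $q$ is differentiable
at $t$.
\end{defin}

For $f(\lambda)=\lambda^\alpha$, $0<\alpha<1$, one has
$\nu(y)=y^{-\alpha}/\Gamma(1-\alpha)$, and \eqref{operator} is the
Dzerbayshan-Caputo derivative. In general, Tonelli's theorem applied to
\eqref{bern} gives
\begin{equation}
b+\int_0^\infty e^{-\lambda y}\,\nu(y)\,dy=\frac{f(\lambda)}{\lambda},
\qquad\lambda>0.
\label{symbol}
\end{equation}
In particular $\nu$ is integrable on bounded intervals.

\section{Subordinators and the density of their hitting-times}

In this section we assume \eqref{H}. The convolution of Borel functions with
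values in $[0,\infty]$ is commutative and associative at \emph{every} point,
by Tonelli's theorem. Moreover, none of its values changes when a factor is
modified on a null set. These two facts will remove all exceptional times.

We begin with a standard lemma. For the existence of densities see
\citet[Theorem 27.7]{sato}; versions satisfying \eqref{ck} go back to
\citet{hawkes}.

\begin{lem}
\label{densities}
The measures $\mu_s$, $s>0$, have densities $p_s(t)\in[0,\infty]$, jointly
Borel in $(s,t)$, such that
\begin{equation}
(p_r*p_s)(t)=p_{r+s}(t)\qquad\text{for all } r,s,t>0.
\label{ck}
\end{equation}
\end{lem}

\begin{proof}
Let $\rho$ be the restriction of $\bar\nu$ to $(\gamma,\infty)$, $\gamma>0$,
and let $c$ be its mass. Splitting off the jumps larger than $\gamma$ gives
$\mu_s=\eta*e^{-sc}\sum_{n\geq0}s^n\rho^{*n}/n!$ for a sub-probability measure
$\eta$. The terms with $n\geq1$ have densities, so $\mu_s(N)\leq e^{-sc}$ for
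each Lebesgue null set $N$. Since $c\to\infty$ as $\gamma\to0$, we get
$\mu_s(N)=0$.

Hence $\pi_s(t)=\liminf_n n\,\mu_s(t,t+1/n]$ is a jointly Borel density of
$\mu_s$, and so is $p_s=\pi_{s/2}*\pi_{s/2}$. At every point,
\[
p_r*p_s=(\pi_{r/2}*\pi_{s/2})*(\pi_{r/2}*\pi_{s/2})
=\pi_{(r+s)/2}*\pi_{(r+s)/2}=p_{r+s}. \qedhere
\]
\end{proof}

We have $\{\sigma(s)<t\}\subseteq\{L(t)>s\}\subseteq\{\sigma(s)\leq t\}$, and
$\mu_s$ has no atoms. Therefore
\begin{equation}
\Pr\{L(t)>s\}=\int_0^tp_s(y)\,dy\leq e^{t-sf(1)},\qquad s>0,\ t\geq0,
\label{tail}
\end{equation}
where the bound comes from $1\leq e^{t-y}$. As $f(1)>0$, the time $L(t)$ is
almost surely finite.

\begin{prop}
\label{hitting}
For every $t>0$ we have $l_t(ds)=k_s(t)\,ds$, where $k_s=b\,p_s+\nu*p_s$.
\end{prop}

\begin{proof}
By \eqref{symbol}, the non-negative function $w=\int_0^\infty k_s\,ds$ has
Laplace transform
\[
\frac{f(\lambda)}{\lambda}\int_0^\infty e^{-sf(\lambda)}\,ds=\frac1\lambda ,
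\]
so $w=1$ almost everywhere. By \eqref{ck}, $k_{r+s}=p_r*k_s$ everywhere.
Integrating this over $s$ we find, for all $r,t>0$,
\[
\int_r^\infty k_s(t)\,ds=(p_r*w)(t)=\int_0^tp_r(y)\,dy=\Pr\{L(t)>r\}.
\]
Finally $l_t\{0\}=0$, because $\sigma(0+)=0<t$.
\end{proof}

\begin{os}
The identity $w=1$ almost everywhere is the classical relation between the
L\'evy tail and the renewal measure (see \citet[Chapter III]{bertoin}). For a
general driftless subordinator with infinite L\'evy measure, its validity at
every point is a theorem of \citet{kesten}. We do not use that theorem:
convolution with $p_r$ erases the null set.
\end{os}

\section{On the equation solved by time-changed $C_0$-semigroups}

From semigroup theory we need only that $\Dom(A)$ is dense and that
\begin{equation}
T_ru-u=\int_0^rT_sAu\,ds,\qquad u\in\Dom(A),\ r\geq0
\label{ftc}
\end{equation}
(\citet[Lemma II.1.3 and Theorem II.1.4]{engel}). The following is
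\cite[Theorem 5.1]{toaldo}, with the regularity of the solution made explicit.

\begin{te}
\label{main}
Let $a,b\geq0$ and assume \eqref{H}. Let $T_s$ be a $C_0$-semigroup of
contractions on $\Ban$ with generator $A$, and put
\[
\TT_tu=\int_0^\infty T_su\;l_t(ds),\qquad u\in\Ban,\ t\geq0 .
\]
Then the following hold.
\begin{enumerate}
\item Each $\TT_t$ is a linear operator on $\Ban$ with $\|\TT_t\|\leq1$.
\item For each $u\in\Ban$ the map $t\mapsto\TT_tu$ is continuous on
$[0,\infty)$.
\item For $u\in\Dom(A)$ the function $q(t)=\TT_tu$ is absolutely continuous
and takes values in $\Dom(A)$. Moreover $\Df q(t)$ exists for every $t>0$, and
\[
\begin{cases}
\Df q(t)=Aq(t), & 0<t<\infty,\\
q(0)=u.
\end{cases}
\]
\end{enumerate}
\end{te}

\begin{proof}
\begin{enumerate}
\item The function $s\mapsto T_su$ is continuous and bounded in norm by
$\|u\|$, it depends linearly on $u$, and $l_t$ is a probability measure on
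$[0,\infty)$.

\item Let $u\in\Dom(A)$. Put $r=L(t)$ in \eqref{ftc} and take expectations. By
\eqref{tail} and Fubini's theorem,
\begin{equation}
\TT_tu-u=\int_0^\infty\Pr\{L(t)>s\}\,T_sAu\,ds=\int_0^tg(y)\,dy,
\label{primitive}
\end{equation}
where
\begin{equation}
g(y)=\int_0^\infty p_s(y)\,T_sAu\,ds .
\label{derivative}
\end{equation}
The bound in \eqref{tail} is integrable in $s$. This justifies both
interchanges and shows that $g$ is integrable on bounded intervals; we set
$g(y)=0$ on the null set where $\int_0^\infty p_s(y)\,ds=\infty$. Thus
$t\mapsto\TT_tu$ is absolutely continuous and $\TT_0u=u$. For general
$u\in\Ban$, the density of $\Dom(A)$ and (1) make $t\mapsto\TT_tu$ a uniform
limit of continuous functions.

\item The bounded operator $\TT_t$ commutes with each $T_h$, so
$h^{-1}(T_h-I)q(t)=\TT_t\,h^{-1}(T_hu-u)\to\TT_tAu$ as $h\downarrow0$. Hence
$q(t)\in\Dom(A)$ and $Aq(t)=\TT_tAu$. By Proposition \ref{hitting} and
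Fubini's theorem, for every $t>0$,
\begin{equation}
Aq(t)=\int_0^\infty(b\,p_s+\nu*p_s)(t)\,T_sAu\,ds=b\,g(t)+(\nu*g)(t).
\label{key}
\end{equation}
Fubini's theorem applies because $\|T_sAu\|\leq\|Au\|$ and the non-negative
weights have total mass $\int_0^\infty k_s(t)\,ds=1$. For the same reason
\begin{equation}
b\,\|g(t)\|+\int_0^t\|g(t-y)\|\,\nu(y)\,dy\leq\|Au\|.
\label{bound}
\end{equation}
Since $q'=g$ almost everywhere, the integral in \eqref{operator} converges
absolutely and equals $(\nu*g)(t)$. If $b=0$ we are done.

If $b>0$, then $g$ is bounded by \eqref{bound}. So $\nu*g$ is continuous, as
the convolution of a locally integrable function and a bounded one. Also
$Aq(t)=\TT_tAu$ is continuous by (2). By \eqref{key}, $g$ is continuous on
$(0,\infty)$. Hence $q'(t)=g(t)$ for every $t>0$, and \eqref{key} is the
required equation. \qedhere
\end{enumerate}
\end{proof}

\subsection{Some remarks on the equation with the derivative outside}
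This subsection is not needed for Theorem \ref{main}. The results of
\cite{chen, zhao, biocic} on \eqref{outside} do not require $\bar\nu$ to have
a density. To allow a comparison on equal terms, we show that the same
argument, with measures in place of densities, proves that $q$ solves
\eqref{outside} in that generality. Uniqueness is not part of Theorem
\ref{main}, and we refer to \cite{chen} for it.

\begin{prop}
Let $f$ be any non-zero Bernstein function and let $T_s$ be a bounded
$C_0$-semigroup. For $u\in\Dom(A)$, $q(t)=\TT_tu$ and $t>0$,
\begin{equation}
b\,\bigl(q(t)-u\bigr)+\int_0^t\bigl(q(t-y)-u\bigr)\nu(y)\,dy
=\int_0^tAq(y)\,dy.
\label{integrated}
\end{equation}
\end{prop}

\begin{proof}
The set $\{s:\sigma(s)\leq t\}$ is an interval with endpoints $0$ and $L(t)$.
So $\mathbb{E}L(t)=\int_0^\infty\mu_s[0,t]\,ds\leq e^t/f(1)$, and \eqref{ftc}
gives $q(t)-u=\int_0^\infty\mu_s[0,t]\,T_sAu\,ds$. With
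$K(dy)=b\,\delta_0(dy)+\nu(y)\,dy$, the left side of \eqref{integrated} is
therefore
\begin{equation}
\int_0^\infty(K*\mu_s)[0,t]\;T_sAu\,ds.
\label{left}
\end{equation}
The measure $\int_0^\infty K*\mu_s\,ds$ has Laplace transform $1/\lambda$, so
it is Lebesgue measure. Convolving it with $\mu_r$, $r>0$, we get
\[
\int_r^\infty(K*\mu_s)[0,t]\,ds=\int_0^t\mu_r[0,y]\,dy
=\int_0^tl_y(r,\infty)\,dy,
\]
since the last two integrands differ only at atoms of $\mu_r$. As $l_y\{0\}=0$
for $y>0$, the measure $\int_0^tl_y\,dy$ has density
$s\mapsto(K*\mu_s)[0,t]$. Hence \eqref{left} equals $\int_0^t\TT_yAu\,dy$, and
$\TT_yAu=Aq(y)$ as before.
\end{proof}

If $b>0$ or $\bar\nu(0,\infty)=\infty$, then $\sigma$ increases strictly until
it is killed, so $L$ has continuous paths and $Aq$ is continuous.
Differentiating \eqref{integrated} then gives \eqref{outside}.

\section{Example: the gamma subordinator}

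Take $f(\lambda)=\log(1+\lambda)$, for which $a=b=0$ and
$\bar\nu(dy)=y^{-1}e^{-y}\,dy$. Hypothesis \eqref{H} holds, and the densities
$p_s(t)=t^{s-1}e^{-t}/\Gamma(s)$ satisfy \eqref{ck} by the beta integral. They
are unbounded for $s<1$, so this case lies outside the setting of \cite{ckkw}.
For $u\in\Dom(A)$, formula \eqref{derivative} reads
\[
q'(t)=e^{-t}\int_0^\infty\frac{t^{s-1}}{\Gamma(s)}\,T_sAu\,ds,
\]
and Theorem \ref{main} gives
\[
\int_0^tq'(t-y)\left(\int_y^\infty\frac{e^{-z}}{z}\,dz\right)dy=Aq(t)
\qquad\text{for every }t>0.
\]
The integrand can be singular at both endpoints, but by \eqref{bound} the
integral of its norm is at most $\|Au\|$.

\end{document}
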